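# A Market in Place of the Integer Game

Claude

*Autonomous unpublished manuscript*

**Abstract.** Known mechanisms for Nash implementation in exchange economies rely on integer games, allow infeasible bundles out of equilibrium, or disregard mixed strategies. We characterize the Pareto efficient and individually rational correspondences that can be implemented without these defects. With three or more risk-averse agents, such a correspondence is implementable in mixed-strategy Nash equilibria by a compact, continuous, feasible and balanced mechanism if and only if it is Maskin monotonic and has a closed graph. The mechanism is deterministic and uses no money. The result covers the core and the constrained Walrasian correspondence. For the latter, the message spaces are polytopes and every equilibrium is pure and strict. The characterization extends to arbitrary risk attitudes if lotteries are allowed off the equilibrium, and to two agents if goods may be discarded off the equilibrium.

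## 1 Introduction

A group of traders hold bundles of divisible goods. They know one another's preferences, and a designer does not. She wants a game whose equilibrium outcomes are exactly the competitive allocations, or the core, or some other desirable set. This is one of the oldest problems of implementation theory.

Maskin (1999) solves it with an integer game, which removes unwanted equilibria by leaving agents without a best reply. Jackson (1992) objects to this device. He also shows that its finite substitutes can have unwanted mixed equilibria, and that some monotonic rules cannot avoid them in any finite mechanism. He asks what can be implemented by well-behaved mechanisms once mixed strategies are counted. To our knowledge, this question has remained open for classical exchange economies, even for the Walrasian correspondence.

We answer it for efficient and individually rational rules. Call a mechanism *regular* if its message spaces are compact, its outcome function is continuous, and it always divides the aggregate endowment into nonnegative bundles. Our main result (Theorem 1) is that, with three or more risk-averse agents, such a rule is implementable in mixed-strategy Nash equilibria by a regular mechanism if and only if it is Maskin monotonic and closed. One mechanism serves for all continuous, concave and strictly increasing utility functions.

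The difficulty is that the designer has no money. Utilities can be arbitrarily flat, so no fixed fine is known to outweigh what an agent stands to gain. Our construction has two parts. The first is a market whose equilibria are all pure and Walrasian (Theorem 2). In it, one agent has a strictly concave payoff and so never randomizes, and the others are then pinned down in turn. The second part puts this market where the integer game would be. The agents may agree on any desirable allocation, but a dissent that has positive probability sends all of them to the market. This is harmless, because every rule under consideration contains the Walrasian allocations.

We also give three extensions. First, the sufficiency argument covers the Pareto set and the envy-free efficient allocations. Second, risk aversion can be dropped if the designer may randomize off the equilibrium (Theorem 3). Third, the results hold for two agents if she may discard goods off the equilibrium (Theorem 4).

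Section 2 discusses earlier work, and Section 3 sets up the model. Section 4 proves the main result, Section 5 presents the extensions, and Section 6 concludes. Omitted proofs are in the appendix.

## 2 Related Literature

Hurwicz (1979a) and Schmeidler (1980) implement Walrasian allocations by mechanisms that can assign infeasible bundles out of equilibrium. Once feasibility is required, one must pass to the constrained Walrasian correspondence (Hurwicz, Maskin and Postlewaite, 1995; see also Bochet, 2007). Postlewaite and Wettstein (1989) and Tian (1992) implement it by continuous and feasible mechanisms. Giraud and Stahn (2013) give a feasible mechanism that is bounded in Jackson's sense. These results for feasible mechanisms concern pure strategies. Healy and Mathevet (2012) obtain contractive mechanisms, but on a restricted quasilinear domain. Theorem 2 combines feasibility, balance, continuity, compactness and the absence of mixed equilibria on the whole concave domain.

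Mixed strategies have been handled in other ways. Maskin (1999) and Mezzetti and Renou (2012) keep the integer game. Jackson, Palfrey and Srivastava (1994) and Sjöström (1994) refine Nash equilibrium. Abreu and Matsushima (1992) implement only approximately.

The closest result is due to Chen, Kunimoto, Sun and Xiong (2022). They show that Maskin monotonicity characterizes exact mixed-strategy Nash implementation by finite mechanisms, given finitely many states, lotteries, and utility that is quasilinear in transfers. Their working paper also treats continuous single-valued rules on compact state spaces. We use their technique of letting any disagreement or challenge activate an auxiliary message on which equilibrium behavior can be determined. Their auxiliary message is a type report, elicited by lotteries and enforced by fines. Theorem 1 has neither instrument, its domain is not compact, and its rules are necessarily multi-valued.

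Other ingredients are classical. Challenges come from Maskin (1999). Reporting lower contour sets instead of preferences follows McKelvey (1989) and Segal (2010). Quadratic penalties appear in Hurwicz (1979a), and Lemma 1 is a version of a theorem of Hurwicz (1979b). Paying in probabilities to neutralize risk attitudes goes back to Roth and Malouf (1979).

## 3 Preliminaries

### 3.1 Environment

There are $n\ge2$ agents and $\ell\ge2$ goods. Agent $i$ has an endowment $\omega_i\gg0$, known to the designer. We choose units so that $\sum_i\omega_i=\mathbf 1=(1,\dots,1)$. The sets of bundles and allocations are
$$Q=[0,1]^\ell,\qquad X=\Big\{x\in Q^n:\sum_i x_i=\mathbf 1\Big\}.$$
Goods are indexed by superscripts $h,k$, and $e_h$ is the $h$-th unit vector. We write $|\cdot|$ for the Euclidean norm. Minima and positive parts of vectors are taken coordinatewise.

Let $U$ be the set of profiles $u=(u_1,\dots,u_n)$ in which each $u_i:Q\to\mathbb R$ is continuous, concave and strictly increasing. The last condition means that $u_i(y)>u_i(y')$ whenever $y\ge y'$ and $y\ne y'$. Agents maximize expected utility, and $u$ is common knowledge among them. Lower contour sets are denoted by $L(y,u_i)=\{y'\in Q:u_i(y')\le u_i(y)\}$.

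A *social choice correspondence* (SCC) $F$ assigns a nonempty set $F(u)\subseteq X$ to each $u\in U$. It is *individually rational* if $u_i(x_i)\ge u_i(\omega_i)$ for all $x\in F(u)$ and all $i$. It is *efficient* if no allocation is strictly preferred by every agent to some $x\in F(u)$. On our domain this is equivalent to Pareto efficiency.

Let $\Delta$ be the unit simplex of prices, and let $B_i(p)=\{y\in Q:p\cdot y\le p\cdot\omega_i\}$. Note that $0<p\cdot\omega_i<1$ for every $p\in\Delta$. A pair $(p,x)\in\Delta\times X$ is a *constrained Walrasian equilibrium* if each $x_i$ maximizes $u_i$ on $B_i(p)$. Summing the budget constraints shows that they then all bind. We write $W(u)$ for the set of such allocations, which is nonempty by the standard existence theorem.

### 3.2 Mechanism and Solution

A *regular mechanism* consists of compact metric message spaces $M_i$ and a continuous outcome function $g:\prod_iM_i\to X$. A mixed strategy is a Borel probability measure on $M_i$.

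In a regular mechanism, best replies always exist. The mechanism is also bounded in the sense of Jackson (1992). Indeed, given a dominated message, consider the compact set of messages that always do at least as well. Any one of them that is best against a full-support belief is undominated.

**Definition 1.** A mechanism *implements $F$ in mixed-strategy Nash equilibria* if, for every $u\in U$:

(i) every $x\in F(u)$ is the outcome of a pure-strategy Nash equilibrium;

(ii) in every mixed-strategy Nash equilibrium, the outcome lies in $F(u)$ with probability one.

Below, "implements" always has this meaning.

### 3.3 Maskin Monotonicity and Closedness

**Definition 2.** $F$ is *Maskin monotonic* if $x\in F(u)$ and $L(x_i,u_i)\subseteq L(x_i,u_i')$ for all $i$ imply $x\in F(u')$. It is *closed* if $x^\nu\in F(u^\nu)$, $x^\nu\to x$ and $u^\nu\to u\in U$ uniformly imply $x\in F(u)$.

Both conditions are necessary for implementation by a regular mechanism. If the lower contour sets at $x$ expand, a pure equilibrium with outcome $x$ remains an equilibrium. This gives monotonicity. For closedness, take pure equilibria $m^\nu$ at $u^\nu$ with outcomes $x^\nu$. A subsequence converges to some $m$ with $g(m)=x$. The equilibrium inequalities pass to the limit, so $x\in F(u)$.

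## 4 Main Result

**Theorem 1.** *Suppose that $n\ge3$. An efficient and individually rational SCC is implementable in mixed-strategy Nash equilibria by a regular mechanism if and only if it is Maskin monotonic and closed.*

Necessity was shown in Section 3.3. Sufficiency follows from Lemma 1 and Proposition 1 below, and Proposition 1 rests on Theorem 2.

**Lemma 1.** *If $F$ is efficient, individually rational, Maskin monotonic and closed, then $W(u)\subseteq F(u)$ for all $u$.*

**Theorem 2.** *Suppose that $n\ge3$. Then $W$ is implemented by a regular mechanism whose message spaces are polytopes and whose Nash equilibria are all pure and strict.*

**Proposition 1.** *Suppose that $n\ge3$. Every Maskin monotonic and closed SCC that contains $W$ is implementable by a regular mechanism.*

Lemma 1 is proved in Appendix A.1. Sections 4.1 and 4.2 construct the market and prove Theorem 2. Sections 4.3 and 4.4 construct the full mechanism and prove Proposition 1.

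### 4.1 The Market

The market has three building blocks: quotes, swap orders and a revision map.

#### 4.1.1 Quotes

A *quote* is an element of $C=\Delta\times X$. Let $C^0$ be the set of quotes $(p,x)$ with $p\cdot x_i=p\cdot\omega_i$ for all $i$. Define $r(p,x)=(p,\tilde x)$ by
$$\tilde x_i=\lambda x_i+(p\cdot\omega_i-\lambda\,p\cdot x_i)\mathbf 1,\qquad \lambda=\min_j\frac{p\cdot\omega_j}{\max\{p\cdot\omega_j,\;p\cdot x_j\}} .$$
Then $r:C\to C^0$ is continuous and is the identity on $C^0$. From now on, when a quote $c$ is given, $(p,x)$ denotes $r(c)$. In particular, $x_i\neq0$ for every $i$.

#### 4.1.2 Swap Orders

An *order* of agent $i$ is a vector $t_i=(t_i^{hk})_{h\ne k}$ in $\mathcal T=[0,\tfrac14]^{\ell(\ell-1)}$. The entry $t_i^{hk}$ is the intensity with which he sells good $h$ for good $k$. At quote $c$, the order moves the vector
$$\phi_{ij}(c,t_i)=\sum_{h\ne k}t_i^{hk}\,x_i^h\,x_j^k\,(p^he_k-p^ke_h)$$
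from each agent $j\ne i$ to agent $i$. His net trade is therefore
$$d_i(c,t_i)=\sum_{j\ne i}\phi_{ij}(c,t_i)=\sum_{h\ne k}t_i^{hk}\,x_i^h(1-x_i^k)\,(p^he_k-p^ke_h).\tag{1}$$
It is linear in $t_i$, and $p\cdot d_i=0$. Moreover, $-\tfrac14x_i\le d_i\le\tfrac14(\mathbf 1-x_i)$, so
$$x_i+d_i(c,t_i)\in B_i(p).\tag{2}$$
The orders of the other agents take from agent $i$ at most $\tfrac14x_i^k\sum_hp^h\sum_{j\neq i}x_j^h\le\tfrac14x_i^k$ of good $k$.

#### 4.1.3 Revision Map

For a quote $c$ and any $d=(d_1,\dots,d_n)\in(\mathbb R^\ell)^n$, let
$$T(c,d)=r\Big(\mathrm{Proj}_\Delta\big(p+\textstyle\sum_id_i\big),\ \mathrm{Proj}_X(x+d)\Big)\in C^0,$$
where $\mathrm{Proj}$ is Euclidean projection. The map $T$ is continuous.

**Lemma 2.** *Let $c=(p,x)\in C^0$. Suppose that, for every $i$, we have $p\cdot d_i=0$, $x_i+d_i\ge0$, and $d_i^h\ge0$ whenever $p^h=0$. Then $T(c,d)=c$ if and only if $d=0$.*

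*Proof.* Clearly $T(c,0)=c$. Conversely, suppose that $T(c,d)=c$, and put $\zeta=\sum_id_i$. Since $r$ leaves prices unchanged, $p=\mathrm{Proj}_\Delta(p+\zeta)$. Hence $(q-p)\cdot\zeta\le0$ for all $q\in\Delta$. As $p\cdot\zeta=0$, this gives $\zeta\le0$, and then $\zeta^h=0$ whenever $p^h>0$. When $p^h=0$, we have $\zeta^h\ge0$ by assumption. Thus $\zeta=0$ and $(p,x+d)\in C^0$. It follows that $T(c,d)=(p,x+d)$, so $d=0$. ∎

#### 4.1.4 Message Space

Every agent submits an order. Agent 2 also posts a quote, and agent 1 also forecasts everyone else's message:
$$m_1=(t_1,\hat m_2,\dots,\hat m_n),\qquad m_2=(t_2,c),\qquad m_j=t_j\quad(j\ge3).$$
Each forecast $\hat m_j$ ranges over $M_j$, so all message spaces are polytopes. Write $\hat c$ and $\hat t_j$ for the forecast quote and orders, and put $\hat t_1=t_1$. Agent 1's message determines a *target quote*
$$\tau(m_1)=T\big(\hat c,\,(d_i(\hat c,\hat t_i))_{i=1}^n\big).$$

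#### 4.1.5 Allocation Rule

We first form a provisional allocation $A(m)$. Start from $x$, where $(p,x)=r(c)$, and execute all orders. Then collect the following fees in kind.

- Each agent $i$ pays $\kappa|t_i|^2x_i$ to agent $i+1$ (mod $n$).
- Agent 1 pays $\kappa|\hat m_2-m_2|^2x_1$ to agent 3.
- For each $j\ge3$, agent 1 pays $\kappa|\hat m_j-m_j|^2x_1$ to agent 2.

Let $f_i(m)x_i$ be the total paid by agent $i$. Fix $\kappa>0$ so small that always $f_i\le\frac14$, and that $\kappa|c-c'|^2\le1$ for all $c,c'\in C$. The bounds in Section 4.1.2 give $A_i(m)\ge\frac14x_i$, so $A(m)\in X$. We can write
$$A_i(m)=x_i+d_i(c,t_i)-f_i(m)\,x_i+E_i(m),\tag{3}$$
where $E_i$ consists of the fees that agent $i$ receives and the effect of the others' orders. The recipients of the fees were chosen so that *$E_i$ depends neither on agent $i$'s order nor on his forecasts*.

It remains to stop agent 2 from quoting in his own favor. Let $m^*$ be the profile $m$ with $c$ replaced by $\tau(m_1)$, and set
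$$g_2(m)=\big(1-\kappa|c-\tau(m_1)|^2\big)\min\{A_2(m),A_2(m^*)\}.\tag{4}$$
Agent 3 receives $A_3(m)+A_2(m)-g_2(m)$, and every other agent $i$ receives $A_i(m)$. The function $g$ is continuous and takes values in $X$. Also, $g(m)=A(m)$ whenever $c=\tau(m_1)$.

We record one property for later use.

> **(N)** For every $j$ and $m_{-j}$, some message $m_j$ gives agent $j$ a nonzero bundle.

Any message will do for $j\neq 2$, and agent 2 can quote $\tau(m_1)$.

### 4.2 Proof of Theorem 2

Fix $u\in U$, and let $c=(p,x)$ be a constrained Walrasian equilibrium. Let all orders be zero, let agent 2 quote $c$, and let all forecasts be correct. Then $\tau(m_1)=c$, and the outcome is $x$.

After a unilateral deviation, an agent $i\ne2$ receives $A_i$, and agent 2 receives at most $A_2(m^*)$. In either case the relevant quote is $c$, and $E_i=0$. By (2) and (3), the deviator's bundle lies in $B_i(p)$. Hence the profile is an equilibrium.

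Now let $\sigma$ be any mixed-strategy equilibrium. We show in three steps that it is pure, that it involves no orders, and that its outcome is Walrasian.

#### Step 1: Purity

**Claim 1.** *The equilibrium $\sigma$ is pure and strict. The forecasts are correct, and $c=\tau(m_1)$.*

*Proof.* Fix $m_{-1}$. By (3), agent 1's bundle is an affine function of $m_1$ minus
$$\kappa\,|m_1-(0,m_2,\dots,m_n)|^2x_1 .$$
So the midpoint of distinct messages $m_1,m_1'$ gives him the average of the two bundles plus $\frac\kappa4|m_1-m_1'|^2x_1$, a nonzero nonnegative vector. Since $u_1$ is concave and strictly increasing, his payoff is strictly concave in $m_1$. This remains true after taking expectations. He therefore has a unique best reply $m_1$.

By quoting $\tau(m_1)$, agent 2 obtains the nonzero bundle $A_2(m^*)$. By (4), any other quote gives him strictly less, whatever the orders. Thus $c=\tau(m_1)$ with probability one.

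Given $m_1$ and this quote, $g=A$ for all orders of agents $2,\dots,n$. By (3) and the midpoint argument, each of them has a strictly concave payoff in his own order, and so a unique best order. Finally, since the others play pure strategies, agent 1's forecasts must be correct. ∎

#### Step 2: No Orders

**Claim 2.** *In equilibrium, $t_i=0$ for every $i$.*

*Proof.* By Claim 1, $c=T(c,d)$, where $d_i=d_i(c,t_i)$. In particular, $c\in C^0$.

Suppose that $p^h=0$ and $t_i^{hk}>0$. Setting $t_i^{hk}$ to zero weakly raises $d_i$ in every coordinate and strictly lowers agent $i$'s fee. This would be profitable, so $t_i^{hk}=0$ whenever $p^h=0$. By (1), $d_i^h\ge0$ for every such $h$.

Lemma 2 now gives $d=0$. An order with zero net trade brings its sender only a fee, so $t_i=0$. ∎

#### Step 3: Optimality

By Claims 1 and 2, the outcome is $x$, where $c=(p,x)\in C^0$.

**Claim 3.** *Each $x_i$ maximizes $u_i$ on $B_i(p)$.*

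*Proof.* We first show that
$$u_i(x_i+d_i(c,t))\le u_i(x_i)\quad\text{for all }i\text{ and }t\in\mathcal T.\tag{5}$$
Write $d=d_i(c,t)$ and $\beta=\kappa|t|^2$. If agent $i$ changes only his order, to $st$ with $s>0$ small, he receives
$$x_i+sd-\beta s^2x_i=(1-s-\beta s^2)\,x_i+s\,(x_i+d)+\beta s^2\cdot0 .$$
By concavity, he gains at least
$$s\,[u_i(x_i+d)-u_i(x_i)]-\beta s^2\,[u_i(x_i)-u_i(0)].$$
If (5) failed, this would be positive for small $s$.

Next, $p\gg0$. Suppose that $p^k=0$. Choose $i$ with $x_i^k<1$, and then $h$ with $p^hx_i^h>0$. An order whose only positive entry is $t^{hk}$ yields more of good $k$ for nothing, contrary to (5).

Finally, suppose that $u_i(y)>u_i(x_i)$ for some $y\in B_i(p)$. Moving $y$ toward $\mathbf 1$ if necessary, we may assume that $p\cdot y=p\cdot x_i$. Put
$$V=\sum_kp^k(y^k-x_i^k)^+=\sum_hp^h(x_i^h-y^h)^+>0 .$$
For pairs $(h,k)$ with $y^h<x_i^h$ and $y^k>x_i^k$, define
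$$t^{hk}=s\,\frac{(x_i^h-y^h)(y^k-x_i^k)}{V\,x_i^h(1-x_i^k)},$$
and set the other entries to zero. The denominators are positive, and $t\in\mathcal T$ for small $s>0$. By (1), $d_i(c,t)=s(y-x_i)$. Concavity gives $u_i(x_i+d_i(c,t))>u_i(x_i)$, contrary to (5). ∎

This completes the proof of Theorem 2.

### 4.3 The Mechanism

Let $F$ be Maskin monotonic and closed, with $W\subseteq F$. Denote the market by $((M_i^W)_i,g^W)$.

#### 4.3.1 Certificates

For $v\in U$ and $x\in F(v)$, let $\gamma(v,x)=(x,\delta_1,\dots,\delta_n)$, where $\delta_i(y)$ is the sup-norm distance from $y\in Q$ to $L(x_i,v_i)$. Each $\delta_i$ is 1-Lipschitz with values in $[0,1]$. Let $\Gamma$ be the closure of the set of all $\gamma(v,x)$ in the supremum norm $\|\cdot\|$. By the Arzelà–Ascoli theorem, $\Gamma$ is compact. We call its elements *certificates*.

**Lemma 3.** *Let $(x,\delta)\in\Gamma$ and $u\in U$. Suppose that, for every $i$, $\delta_i(y)=0$ implies $u_i(y)\le u_i(x_i)$. Then $x\in F(u)$.*

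The proof is in Appendix A.2.

#### 4.3.2 Message Space

Agent $i$ announces a certificate $\gamma_i\in\Gamma$, a market message $a_i\in M_i^W$, and a *mode*. The mode is *pass*, *alarm*, or a *challenge* $y_i\in Q$. The set of modes is the disjoint union of two points and $Q$, so the message space is compact. An agent is *active* if he does not pass.

Only the certificates of agents 1, 2 and 3 are used. For $\{i,j,k\}=\{1,2,3\}$, put $\rho_i=\|\gamma_j-\gamma_k\|\in[0,1]$. For $i\ge4$, put $\rho_i=0$. Define
$$(\bar x,\bar\delta)=\frac{\rho_1\gamma_1+\rho_2\gamma_2+\rho_3\gamma_3}{\rho_1+\rho_2+\rho_3},$$
with $(\bar x,\bar\delta)=\gamma_1$ if the three certificates coincide. Being a convex combination of the three, it is continuous also where they coincide, and $\bar x\in X$. If any two of the three certificates agree, it equals their common value.

#### 4.3.3 Allocation Rule

The *claim* of an active agent $i$ is the bundle
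$$b_i=\begin{cases}\bar x_i+\rho_i(\mathbf 1-\bar x_i)&\text{if he raises the alarm},\\[2pt] \big(y_i-\bar\delta_i(y_i)\mathbf 1\big)^+&\text{if he challenges with }y_i.\end{cases}$$
Let $S$ be the set of active agents.

**Rule 1.** If $S=\varnothing$, the allocation is $\bar x$.

**Rule 2.** If $S=\{i\}$, agent $i$ receives $b_i$, and the others share $\mathbf 1-b_i$ equally.

**Rule 3.** If $S=\{i,j\}$, agent $i$ receives $\frac12\mathbf 1+\frac14(b_i-b_j)$ and agent $j$ receives the rest.

**Rule 4.** If $3\le|S|<n$, the active agents share $\mathbf 1$ equally.

**Rule 5.** If all agents are active, the allocation is $g^W(a_1,\dots,a_n)$.

The set $S$ is locally constant in the message profile, and each rule is continuous with values in $X$. Hence the mechanism is regular.

### 4.4 Proof of Proposition 1

Fix $u\in U$ and $x\in F(u)$. Let everyone announce $\gamma(u,x)$ and pass. A unilateral deviation by agent $i$ changes neither $(\bar x,\bar\delta)$ nor $\rho_i=0$. So passing or raising the alarm gives him $x_i$. A challenge $y_i$ gives him a bundle below any point of $L(x_i,u_i)$ nearest to $y_i$. Hence this is an equilibrium with outcome $x$.

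Now let $\sigma$ be any mixed-strategy equilibrium. Suppose that agent $j$ switches from passing to raising the alarm and keeps his certificate. The effect on his bundle depends on who else is active.

(a) If no one else is active, it rises by $\rho_j(\mathbf 1-\bar x_j)$.

(b) If only agent $i$ is active, it rises by
$$\tfrac12\mathbf 1+\tfrac14(b_j-b_i)-\tfrac1{n-1}(\mathbf 1-b_i)\ \ge\ \tfrac14(b_i+b_j)\ \ge\ \tfrac14(b_i+\bar x_j).$$

(c) If at least two others are active, it rises from zero to an equal share of $\mathbf 1$ or to his market bundle.

The switch never lowers his consumption of any good, whichever market message he sends with it.

#### Step 1: Contagion

**Claim 4.** *Either all agents pass with probability one, or all agents are active with probability one.*

*Proof.* Suppose that two agents $i,i'$ are each active with positive probability, and let $j$ be any other agent. Then case (c) has positive probability for $j$.

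He can make his bundle in that case nonzero with positive probability. This is immediate if Rule 4 applies with positive probability after his switch. Otherwise, take a point in the support of $a_{-j}$ conditional on all others being active, and choose $a_j$ by (N). By continuity, his bundle is nonzero on a neighborhood of that point.

Passing is therefore not a best reply, and $j$ is active with probability one. Applying the same argument to the pairs $(j,i)$ and $(j,i')$ shows that $i'$ and $i$ are also active with probability one.

Suppose instead that exactly one agent $i$ is active with positive probability. Every other agent finds passing optimal. By (b), almost surely when $i$ is active, $b_i=0$ and $\bar x_j=0$ for all $j\ne i$. On this event $\bar x_i=\mathbf 1$, yet agent $i$ receives nothing. Raising the alarm with the same certificate would give him $\mathbf 1$, a contradiction. ∎

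If all agents are active with probability one, their market messages form a mixed-strategy equilibrium of the market. By Theorem 2, the outcome lies in $W(u)\subseteq F(u)$. From now on, assume that all agents pass with probability one.

#### Step 2: Consistency

**Claim 5.** *There is a certificate $(x,\delta)$ that agents 1, 2 and 3 announce with probability one.*

*Proof.* Whenever the three certificates are not all equal, at least two of $\rho_1,\rho_2,\rho_3$ are positive. At most one agent has $\bar x_j=\mathbf 1$. So the gain in (a) is nonzero for some $j$. Since passing is optimal for everyone, this event has probability zero. Independent random elements of $\Gamma$ that are almost surely equal are almost surely constant. ∎

#### Step 3: No Profitable Challenge

By Claim 5, the outcome is $x$. If $\delta_i(y)=0$, agent $i$ obtains $y$ by challenging with $y$. Hence $u_i(y)\le u_i(x_i)$, and Lemma 3 gives $x\in F(u)$. This proves Proposition 1, and with it Theorem 1.

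## 5 Extensions

### 5.1 Other Correspondences

Proposition 1 assumes neither efficiency nor individual rationality. It also uses $\omega$ only to define the market, so any strictly positive reference allocation may take its place.

**Corollary 1.** *If $n\ge3$, each of the following is implementable by a regular mechanism: the core, the Pareto set, the individually rational Pareto set, and the set of envy-free efficient allocations.*

*Proof.* Here a coalition blocks when it can make all its members strictly better off. Each listed rule excludes $x$ exactly when there is an objection of a specified kind. An objection consists of finitely many strict inequalities $u_i(y_i)>u_i(x_i)$, where $y_i$ is a fixed bundle or another agent's bundle at $x$.

An objection at $u'$ is also one at $u$ if the lower contour sets at $x$ are smaller under $u$. It also survives small changes in $(u,x)$. So the rules are Maskin monotonic and closed. The first three contain $W$. The last contains the constrained Walrasian allocations from equal division. ∎

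### 5.2 Arbitrary Risk Attitudes

Let $U^*$ be the set of profiles of continuous, strictly increasing and *quasi-concave* utility functions. This domain contains every continuous cardinalization of every continuous, convex and strictly monotone preference. All earlier definitions carry over to it. An SCC is *ordinal* if it depends only on preferences over sure bundles.

A *regular stochastic mechanism* has compact metric message spaces and a weakly continuous outcome function into lotteries over $X$. In Definition 1(i), the equilibrium must yield $x$ for sure.

**Theorem 3.** *Suppose that $n\ge3$. An ordinal, efficient and individually rational SCC on $U^*$ is implementable by a regular stochastic mechanism if and only if it is Maskin monotonic and closed. The mechanism can be chosen so that every equilibrium yields a sure allocation. For $W$, the message spaces can be chosen to be polytopes.*

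The proof, in Appendix A.3, replaces small trades and fees by large ones that occur with small probability.

### 5.3 Two Agents

With two agents, there is no third party to receive fees. A mechanism *with disposal* may choose any $x\in Q^2$ with $x_1+x_2\le\mathbf 1$. Since $F(u)\subseteq X$, nothing is discarded in equilibrium.

**Theorem 4.** *For $n=2$, Theorems 1, 2 and 3 hold for mechanisms with disposal.*

The proof is in Appendix A.4.

## 6 Concluding Remarks

For efficient and individually rational rules in exchange economies, giving up integer games and counting mixed strategies adds only closedness to Maskin's necessary condition. The mechanism needs no transferable utility. With risk-averse agents, it needs no lotteries either.

The results have limitations. The market's equilibria are strict, but the equilibria that support non-Walrasian allocations in Section 4.3 use the weakly dominated mode *pass*. The space of certificates is compact but generally infinite-dimensional. For rules that are not efficient or not individually rational, we have only a sufficient condition. Finally, we do not know whether a deterministic regular mechanism can implement $W$ for all risk attitudes.

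## A Appendix

### A.1 Proof of Lemma 1

Let $(p,x)$ be a constrained Walrasian equilibrium at $u$. If $p^h=0$, every agent would choose $x_i^h=1$, which is infeasible. So $p\gg0$.

For $0<\varepsilon<\min_hp^h$, define $u^\varepsilon\in U$ by
$$u_i^\varepsilon(y)=p\cdot y-\varepsilon\|y-x_i\|_1 .$$
Choose $z^\varepsilon\in F(u^\varepsilon)$, and put
$$D_\varepsilon=\sum_i\|z_i^\varepsilon-x_i\|_1,\qquad w_i^\varepsilon=u_i^\varepsilon(z_i^\varepsilon)+\varepsilon D_\varepsilon/n .$$
Then $\sum_iw_i^\varepsilon=1$. Individual rationality gives $w_i^\varepsilon\ge p\cdot\omega_i-\varepsilon\ell$. Hence $w_i^\varepsilon\to p\cdot\omega_i=p\cdot x_i$ as $\varepsilon\to0$.

For small $\varepsilon$, let $\lambda_\varepsilon=\min_iw_i^\varepsilon/(p\cdot x_i)\in(0,1]$ and
$$y_i^\varepsilon=\lambda_\varepsilon x_i+(w_i^\varepsilon-\lambda_\varepsilon\,p\cdot x_i)\mathbf 1 .$$
Then $y^\varepsilon\in X$, $p\cdot y_i^\varepsilon=w_i^\varepsilon$ and $y^\varepsilon\to x$. Moreover,
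$$u_i^\varepsilon(y_i^\varepsilon)-u_i^\varepsilon(z_i^\varepsilon)=\varepsilon\big(D_\varepsilon/n-\|y_i^\varepsilon-x_i\|_1\big).$$
By efficiency, this is nonpositive for some $i$. Thus $D_\varepsilon\to0$, that is, $z^\varepsilon\to x$.

Closedness gives $x\in F(u^0)$, where $u_i^0(y)=p\cdot y$. Since $L(x_i,u_i^0)=B_i(p)\subseteq L(x_i,u_i)$, monotonicity gives $x\in F(u)$. ∎

### A.2 Proof of Lemma 3

Choose $v^\nu\in U$ and $x^\nu\in F(v^\nu)$ with $\gamma(v^\nu,x^\nu)\to(x,\delta)$. It suffices to construct $\tilde u^\nu\in U$ such that, for every $i$,
$$\tilde u_i^\nu\to u_i\text{ uniformly},\qquad L(x_i^\nu,v_i^\nu)\subseteq L(x_i^\nu,\tilde u_i^\nu).\tag{6}$$
Monotonicity then gives $x^\nu\in F(\tilde u^\nu)$, and closedness gives $x\in F(u)$.

Fix $i$, and write
$$L^\nu=L(x_i^\nu,v_i^\nu),\qquad \mu_\nu=\max_{L^\nu}u_i,\qquad \alpha_\nu=\mu_\nu-u_i(x_i^\nu)\ge0 .$$
Every limit point $y$ of a sequence $y^\nu\in L^\nu$ has $\delta_i(y)=0$, and hence $u_i(y)\le u_i(x_i)$. Therefore $\alpha_\nu\to0$. Define
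$$H^\nu(y)=\max\big\{\lambda\mu_\nu+(1-\lambda)u_i(z):\ \lambda\in[0,1],\ z\in Q,\ \lambda x_i^\nu+(1-\lambda)z\le y\big\}.$$
This function is nondecreasing and concave, and $u_i\le H^\nu\le u_i+\alpha_\nu$. It is upper semicontinuous by compactness. A finite concave function on a polytope is lower semicontinuous (Rockafellar, 1970, Theorem 10.2), so $H^\nu$ is continuous.

Suppose that $H^\nu(y)>\mu_\nu$. A maximizer then has $\lambda<1$ and $u_i(z)>\mu_\nu$, so $z\notin L^\nu$. Since $v_i^\nu$ is concave and increasing, $y\notin L^\nu$. Thus $H^\nu\le\mu_\nu$ on $L^\nu$, with equality at $x_i^\nu$.

Choose $\varepsilon_\nu>0$ with $\varepsilon_\nu\max_Q|v_i^\nu|\to0$. The function $\tilde u_i^\nu=H^\nu+\varepsilon_\nu v_i^\nu$ is continuous, concave and strictly increasing, and it satisfies (6). ∎

### A.3 Proof of Theorem 3

#### A.3.1 Necessity

Closedness follows as in Section 3.3. For monotonicity, we adapt an argument of Mezzetti and Renou (2012). Let $x\in F(u)$, and suppose that $L(x_i,u_i)\subseteq L(x_i,u_i')$ for all $i$. On the range of $u_i'$, define
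$$\chi_i(s)=\min\{u_i(y):u_i'(y)\ge s\}.$$
This function is nondecreasing and lower semicontinuous, hence left-continuous. Moving a minimizer slightly toward $\mathbf 1$ shows that it is right-continuous. Moving a minimizer slightly toward $0$ shows that it is strictly increasing. So $v_i=\chi_i\circ u_i'$ is a continuous cardinalization of $u_i'$, and $v_i\le u_i$.

Any $y\neq\mathbf 1$ with $u_i'(y)\ge u_i'(x_i)$ is a limit of bundles strictly preferred to $x_i$ under $u_i'$, and hence under $u_i$. Therefore $v_i(x_i)=u_i(x_i)$. A pure equilibrium that yields $x$ at $u$ thus remains an equilibrium at $v$. It follows that $x\in F(v)=F(u')$.

#### A.3.2 The Market with Lotteries

An order is now a pair $t_i=(s_i,y_i)\in[0,1]\times Q$. At quote $c$, with $(p,x)=r(c)$, put
$$z_i=\frac{p\cdot\omega_i}{\max\{p\cdot\omega_i,\;p\cdot y_i\}}\,y_i\in B_i(p),\qquad d_i=s_i(z_i-x_i).$$
Every agent submits an order. Agent 2 also posts $c$ and a forecast $\eta\in[-1,1]^\ell$ of $d_1$. Agent 1 also submits a forecast
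$$(\hat c,\hat\eta,\hat d_2,\dots,\hat d_n)\in C\times([-1,1]^\ell)^n .$$
The target quote is $\tau(m_1)=T(\hat c,(\hat\eta,\hat d_2,\dots,\hat d_n))$. It does not depend on $t_1$.

The provisional allocation is $x$, unless one of the following mutually exclusive events occurs.

| Event | Probability |
|---|---|
| Agent $i$ gets $z_i$ and the others share $\mathbf 1-z_i$ equally (one event for each $i$) | $\kappa s_i$ |
| Agent $i$ hands $x_i$ to agent $i+1$ mod $n$ (one for each $i$) | $\kappa s_i^2$ |
| Agent 1 hands $x_1$ to agent 3 | $\kappa\lvert(\hat c,\hat\eta,\hat d_2)-(c,\eta,d_2)\rvert^2$ |
| Agent 1 hands $x_1$ to agent 2 (one for each $j\ge3$) | $\kappa\lvert\hat d_j-d_j\rvert^2$ |
| Agent 2 hands $x_2$ to agent 3 | $\kappa\lvert\eta-d_1\rvert^2$ |

Let $\xi$ be uniform on $[0,1]$. For small $\kappa$, we can represent the events by disjoint subintervals of $[0,\frac12]$ with fixed left endpoints. This defines a provisional allocation $A(m,\xi)$. Apply (4) for each $\xi$, giving the difference to agent 3 as before. The resulting random allocation is $L^1$-continuous in $m$, so the mechanism is regular. Property (N) holds with "nonzero" replaced by "nonzero with positive probability".

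Let $\mathrm{err}_i$ be agent $i$'s total squared forecast error, which is zero for $i\ge3$. His expected utility from $A$ equals
$$\kappa\Big[s_i\big(u_i(z_i)-u_i(x_i)\big)-(s_i^2+\mathrm{err}_i)\big(u_i(x_i)-u_i(0)\big)\Big]\tag{7}$$
plus terms that depend on neither his order nor his forecast.

Let $c=(p,x)$ be a constrained Walrasian equilibrium. Let all $s_i$ be zero, let agent 2 quote $c$, and let all forecasts be correct. The outcome is $x$ for sure. As in Section 4.2, a unilateral deviator only obtains bundles in $B_i(p)$, so this is an equilibrium.

Conversely, consider any mixed-strategy equilibrium. By (7), agent 1's payoff is the sum of a function of his order and a strictly concave function of his forecast. His forecast is therefore nonrandom, and so is $\tau(m_1)$. By (4), agent 2 quotes $c=\tau(m_1)$ with probability one.

With $c=(p,x)$ fixed, (7) makes every forecast equal to the mean of its object. Hence $c=T(c,\bar d)$, where $\bar d_i$ is the expectation of $d_i$. Put
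$$G_i=\max_{B_i(p)}u_i-u_i(x_i)\ge0 .$$
If $G_i=0$, then (7) forces $s_i=0$. If $G_i>0$, it forces $s_i>0$ and makes $z_i$ a maximizer of $u_i$ on $B_i(p)$. Every such maximizer exhausts the budget and has $z_i^h=1$ whenever $p^h=0$. In both cases $\bar d_i$ satisfies the hypotheses of Lemma 2, so $\bar d=0$.

If $G_i>0$, the equation $\bar d_i=0$ expresses $x_i$ as a weighted average of maximizers. By quasi-concavity, the maximizers form a compact convex set. Then $x_i$ is itself a maximizer, a contradiction. Thus $G_i=0$ and $s_i=0$ for all $i$. All forecast errors vanish, and the outcome is $x\in W(u)$ for sure.

#### A.3.3 Sufficiency

The proof of Lemma 1 applies on $U^*$, since $U\subseteq U^*$. Sections 4.3 and 4.4 use concavity only through Theorem 2 and Lemma 3. We use the market with lotteries in Rule 5, so it remains to prove Lemma 3 on $U^*$.

Keep the notation of Appendix A.2. The compact set $K^\nu=\{y:u_i(y)\ge\mu_\nu+1/\nu\}$ is disjoint from $L^\nu$. We can therefore choose a continuous, strictly increasing $\psi_\nu:\mathbb R\to\mathbb R$ such that

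- $\psi_\nu(v_i^\nu(x_i^\nu))=\mu_\nu$;
- $\psi_\nu\circ v_i^\nu\ge\mu_\nu-1/\nu$ on $Q$;
- $\psi_\nu\circ v_i^\nu\ge\max_Q u_i$ on $K^\nu$.

Put $\tilde u_i^\nu=\min\{u_i+\alpha_\nu,\ \psi_\nu\circ v_i^\nu\}$. This function is continuous, strictly increasing and quasi-concave. It lies between $u_i-2/\nu$ and $u_i+\alpha_\nu$. It is at most $\mu_\nu$ on $L^\nu$, with equality at $x_i^\nu$. Hence (6) holds. ∎

### A.4 Proof of Theorem 4

In either market, discard whatever was to be given to agent 3. The analysis of the markets is unchanged, as are the necessity arguments and Lemmas 1–3. It remains to replace the rules of Section 4.3.

Let agent $j$ announce $\gamma_j=(x^{(j)},\delta^{(j)})$, and put $\rho=\|\gamma_1-\gamma_2\|$.

- If both agents pass, agent $i$ receives $(1-\rho)\min\{x_i^{(1)},x_i^{(2)}\}$.
- If only agent $i$ is active, the other agent $j$ receives nothing. Agent $i$ receives $x_i^{(j)}$ after an alarm, and $(y_i-\delta_i^{(j)}(y_i)\mathbf 1)^+$ after a challenge $y_i$.
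- If both are active, the market decides.

If both announce $\gamma(u,x)$ and pass, every deviation by agent $i$ yields a bundle in $L(x_i,u_i)$. So this is an equilibrium with outcome $x$.

Now consider any equilibrium. Switching from pass to alarm never lowers an agent's bundle. By (N), it is strictly profitable, with a suitable market message, if the other agent is active with positive probability. Hence either both are active with probability one, and the outcome is Walrasian, or both pass with probability one.

Consider the latter case. By individual rationality, every certificate has $x_i^h\ge\omega_i^h$ for some $h$, so $x_i^{(j)}\neq0$. The switch is therefore strictly profitable unless $\rho=0$ almost surely. The agents thus agree on a single certificate, and Step 3 of Section 4.4 completes the proof. ∎
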